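\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\nnz}{nnz}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Optimal complexity of primal-dual coordinate descent\\ with random extrapolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an absolute constant, the block-coordinate complexity of convex problems with a smooth term, separable proximal terms and a linear coupling. Suppose that block $i$ has access cost $c_i$, coupling norm $L_i$ and smoothness constant $\beta_i$. We show that an accelerated version of PURE-CD reaches an expected primal-dual gap $\varepsilon$, on a set with radii $D_x,D_y$, with expected work
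\[
O\Big(\sum_i c_i\big(1+L_iD_xD_y/\varepsilon+\sqrt{\beta_iD_x^2/\varepsilon}\,\big)\Big).
\]
The bound has no logarithmic factor and does not depend on the spectral norm of the data or on the initial objective value. We prove a matching lower bound for all randomized block-query algorithms and all values of the parameters. The main tool is a new way to form the output. Applied to the original iterates of PURE-CD, it answers a question of Alacaoglu, Cevher and Wright on sparse data. With restarts, we obtain linear convergence under metric subregularity, with a complexity that is linear in the subregularity constant and without assuming bounded iterates.
\end{abstract}

\section{Introduction}
We study the problem
\begin{equation}\label{eq:prob}
\min_{x\in\mathcal X}\ f(x)+g(x)+h(Ax),
\end{equation}
where $\mathcal X=\prod_{i=1}^n\mathcal X_i$ and $\mathcal Y=\prod_{j=1}^m\mathcal Y_j$ are Euclidean spaces and $A\colon\mathcal X\to\mathcal Y$ is linear. The three functions are convex, $f$ is smooth along each block, and $g,h$ are block separable with tractable proximal maps. Linear programs, Lasso and support vector machines have this form.

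Alacaoglu, Fercoq and Cevher \cite{AFC20} introduced PURE-CD for \eqref{eq:prob}. One iteration touches only the nonzero entries of one column $A_i$, and the step sizes depend on column norms. Their Theorem 3 gives an $O(1/K)$ rate for the expected primal-dual gap. Its constant, however, contains the spectral norm $\|A\|$ and the initial objective error, so the resulting complexity is no better than that of a deterministic method.

Alacaoglu, Cevher and Wright \cite{ACW22} later replaced $\|A\|$ by $\max_i\|A_i\|$, at the price of either a dense iteration cost or a weaker criterion, in which the expectation is taken before the supremum. They asked whether the expected gap can be made small with work $O(\nnz(A)\max_i\|A_i\|/\varepsilon)$. This was known when the sampled variable is unconstrained and enters linearly \cite{SLWD22}.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
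Method & Work & Criterion & Restriction\\
\midrule
PDHG \cite{CP11}, PURE-CD \cite{AFC20} & $\nnz(A)\|A\|/\varepsilon$ & $\E\sup$ & small initial gap in \cite{AFC20}\\
Variance reduction \cite{CJST19,AM22} & $\sqrt{\nnz(A)(n+m)}\,\|A\|_F/\varepsilon$ & $\E\sup$ & \\
Dense PURE-CD \cite{ACW22} & $\tilde O(nm\max_i\|A_i\|/\varepsilon)$ & $\E\sup$ & \\
Sparse PURE-CD \cite{ACW22} & $\nnz(A)\max_i\|A_i\|/\varepsilon$ & $\sup\E$ & \\
CLVR \cite{SLWD22} & $\nnz(A)\max_i\|A_i\|/\varepsilon$ & $\E\sup$ & $g$ linear\\
Theorem \ref{th:work} & $\sum_i\nnz(A_i)\|A_i\|/\varepsilon$ & $\E\sup$ & \\
\bottomrule
\end{tabular}
\caption{Work needed for gap $\varepsilon$ with scalar blocks, $f=0$ and unit radii, up to constants and the cost of one pass over the data. The last bound is at most each of the others (Remark \ref{rem:compare}). The roles of $x$ and $y$ are exchanged in \cite{ACW22,SLWD22}.}
\end{table}

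\paragraph{Contributions.}
We answer this question positively, and then find the optimal complexity for the whole template \eqref{eq:prob}.
\begin{itemize}
\item Theorem \ref{th:gap} bounds the expected gap by a squared distance alone, as for deterministic methods. For $f=0$ and uniform sampling, it covers the iterates of PURE-CD in the whole step size range of \cite{AFC20}. Only the output rule is new in that case.
\item Theorem \ref{th:work} adds acceleration and importance sampling and gives the bound in the abstract. Theorem \ref{th:lower} shows that no randomized block-query algorithm improves it by more than a constant factor.
\item Theorem \ref{th:lin} gives a linear rate for the restarted method. The number of passes per halving of the distance drops from order $\eta^2\|A\|^2$ in \cite[Theorem 2]{AFC20} to order $1+\eta\max_i\|A_i\|+\sqrt{\eta\max_i\beta_i}$, where $\eta$ is the subregularity constant.
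\end{itemize}

\section{Preliminaries}
\subsection{Notation}
Superscripts denote blocks, and $U_i\colon\mathcal X_i\to\mathcal X$ is the canonical embedding. We write $A_{ji}\colon\mathcal X_i\to\mathcal Y_j$ for the blocks of $A$, $A_i=AU_i$ for its block columns and $A_{j:}$ for its block rows. Matrix norms are operator norms. For $M\succ0$, let $\|u\|_M^2=\ip{u}{Mu}$ and $\prox_{M,g}(x)=\arg\min_u g(u)+\frac12\|u-x\|_{M^{-1}}^2$.

Let $J(i)$ be a set that contains every $j$ with $A_{ji}\ne0$, and let $I(j)=\{i:j\in J(i)\}$. A zero row is added to one arbitrary $J(i)$, so that no $I(j)$ is empty. Given probabilities $p_i>0$, set
\[
\pi_j=\sum_{i\in I(j)}p_i,\qquad P=\diag(p_i),\qquad \pi=\diag(\pi_j).
\]
The $\sigma$-algebra generated by the first $k$ sampled indices is $\mathcal F_k$, and $\E_k=\E[\,\cdot\mid\mathcal F_k]$.

\begin{assumption}\label{as:1}
We have $g(x)=\sum_ig_i(x^i)$ and $h(y)=\sum_jh_j(y^j)$, with $g_i,h_j$ proper, lower semicontinuous and convex. The function $f\colon\mathcal X\to\mathbb R$ is convex and differentiable, and
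\begin{equation}\label{eq:smooth}
f(x+U_iu)\le f(x)+\ip{\nabla_if(x)}{u}+\tfrac{\beta_i}{2}\|u\|^2\qquad\text{for all }i,x,u.
\end{equation}
\end{assumption}
A nonseparable $h$ is covered by taking $m=1$. We let $c_i$ bound the total cost of one evaluation of $\nabla_if$, one product with each of $A_i$ and $A_i^\top$, and the proximal maps of $g_i$ and of all $h_j^*$ with $j\in J(i)$. For scalar blocks, $f=0$ and simple $g,h$, we have $c_i=O(1+|J(i)|)$.

\subsection{Optimality}
Let $\mathcal L(x,y)=f(x)+g(x)+\ip{Ax}{y}-h^*(y)$. For $\hat z=(\hat x,\hat y)$ and $z=(x,y)$ in $\dom g\times\dom h^*$, define
\[
G(\hat z;z)=\mathcal L(\hat x,y)-\mathcal L(x,\hat y),\qquad G_{\mathcal C}(\hat z)=\sup_{z\in\mathcal C}G(\hat z;z).
\]
Comparison points $z$ are always taken in $\dom g\times\dom h^*$. The set $\mathcal Z_\star$ of saddle points is the zero set of the maximally monotone operator
\[
F(z)=\big(\nabla f(x)+\partial g(x)+A^\top y,\ \partial h^*(y)-Ax\big).
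\]
Only Theorem \ref{th:lin} requires $\mathcal Z_\star\neq\emptyset$.

\subsection{Metric subregularity}\label{sec:ms}
We call $F$ \emph{$\eta$-subregular on a set $B$} if
\[
\dist(z,\mathcal Z_\star)\le\eta\dist(0,F(z))\qquad\text{for all }z\in B.
\]
If each solution has a neighborhood on which this holds for some $\eta$, then it holds on every bounded set for some $\eta$. Otherwise there are bounded $z_t$ and $u_t\in F(z_t)$ with $\dist(z_t,\mathcal Z_\star)>t\|u_t\|$. Then $u_t\to0$, so a cluster point of $(z_t)$ is a solution at which the local property fails. Problems with piecewise linear-quadratic $f,g,h$ are subregular on bounded sets \cite[Lemma IV.4]{LFP19}.

\section{Algorithm}\label{sec:alg}
The iteration in Algorithm \ref{alg} differs from PURE-CD in three ways. The step sizes carry weights $a_k$. The gradient of $f$ is taken at an averaged point $w_k$, as in accelerated methods. The extrapolation factor is $\pi_j/p_i$ instead of $\pi_j/\min_lp_l$. For $f=0$, $a_k=1$ and $p_i=1/n$, the iterates $z_k=(x_k,y_k)$ are exactly those of \cite{AFC20}.

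\begin{algorithm}[h]
\caption{Accelerated PURE-CD with stratified output}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $z_0$, $K$, probabilities $p_i$, $\tau=\diag(\tau_i)\succ0$, $\sigma=\diag(\sigma_j)\succ0$, weights $a_k>0$.
\STATE Set $v_0=x_0$ and $S_k=\sum_{t<k}a_t$.
\FOR{$k=0,\dots,K-1$}
\STATE $w_k=(S_kv_k+a_kx_k)/S_{k+1}$
\STATE $\bar y_{k+1}=\prox_{a_k\sigma,h^*}(y_k+a_k\sigma Ax_k)$
\STATE $\bar x_{k+1}=\prox_{a_k\tau,g}\big(x_k-a_k\tau(\nabla f(w_k)+A^\top\bar y_{k+1})\big)$
\STATE Draw $i$ with probability $p_i$, independently of the past.
\STATE $x_{k+1}^i=\bar x_{k+1}^i$; the other blocks of $x$ are unchanged.
\STATE $y_{k+1}^j=\bar y_{k+1}^j+a_k\sigma_j\frac{\pi_j}{p_i}A_{ji}(x_{k+1}^i-x_k^i)$ for $j\in J(i)$; the other blocks of $y$ are unchanged.
\STATE $v_{k+1}=w_k+\frac{a_k}{S_{k+1}}P^{-1}(x_{k+1}-x_k)$
\ENDFOR
\STATE \textbf{Output:} $\hat z$ given by \eqref{eq:out}.
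\end{algorithmic}
\end{algorithm}

\paragraph{The output.}
An average of the iterates cannot satisfy a bound that is free of the initial objective value. With positive probability some block is never drawn, and $g_i(x_0^i)$ may be arbitrarily large. We would rather average the full proximal points $\bar z_{k+1}=(\bar x_{k+1},\bar y_{k+1})$, but they are too expensive to compute. We estimate their average by stratified sampling in time, separately for each block.

Let $\alpha$ be a block of $z$. Put $q_\alpha=p_i$ if it is the primal block $i$, and $q_\alpha=\pi_j$ if it is the dual block $j$. Split $\{0,\dots,K-1\}$ into consecutive windows of length $\lceil1/q_\alpha\rceil$, the last one possibly shorter. In each window $W$, draw one time $t(\alpha,W)$, equal to $t\in W$ with probability $a_t/a(W)$, where $a(W)=\sum_{t\in W}a_t$. These draws are independent of each other and of the indices drawn by the iteration. Set
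\begin{equation}\label{eq:out}
\hat z^\alpha=\frac1{S_K}\sum_Wa(W)\,\bar z^\alpha_{t(\alpha,W)+1}.
\end{equation}
Each block of $\hat z$ is a convex combination of proximal points, so $\hat z\in\dom g\times\dom h^*$. Given the trajectory, the errors in different blocks are independent and centered. This is why $A$ acts on them through the norms of its columns and rows, and not through $\|A\|$.

When $f$ is present, we run Algorithm \ref{alg} twice, independently and from the same $z_0$, and average the two outputs:
\[
z^\out=\tfrac12(\hat z+\hat z').
\]
The second run decouples the noise in the output from the point $v_K$ at which the analysis controls $f$.

\paragraph{Cost.}
We store $Ax_k$ and compute only the blocks of $\bar z_{k+1}$ that are used. As in \cite{LS13,FR15}, the vectors $v_k,w_k$ are not formed. Indeed, $\rho_k=S_k(v_k-x_k)$ satisfies
\[
\rho_{k+1}=\rho_k+(a_k/p_i-S_{k+1})(x_{k+1}-x_k),\qquad w_k=x_k+\rho_k/S_{k+1},
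\]
so it changes in one block per iteration. We take $c_i$ to cover the evaluation of $\nabla_if$ at such a combination of two stored vectors, which is the usual cost model for accelerated coordinate descent. An iteration that draws $i$ then costs $O(c_i)$.

The rule \eqref{eq:out} evaluates the primal block $i$ at most $1+Kp_i$ times, at cost $O(c_i)$ each. It evaluates the dual block $j$ at most $1+K\pi_j\le\sum_{i\in I(j)}(1+Kp_i)$ times, using one proximal map of $h_j^*$ each time. The expected work of a run is therefore
\begin{equation}\label{eq:cost}
O\Big(\sum_ic_i(1+Kp_i)\Big).
\end{equation}

\section{Convergence Analysis}
Let $\bar a=\max_{k<K}a_k$ and $\kappa=\max_{k<K}a_k^2/S_{k+1}$. Our step size rule is that, for some $\gamma\in(0,1)$,
\begin{equation}\label{eq:step}
\tau_i\big(\bar a^2\|(\sigma\pi)^{1/2}A_i\|^2+20\kappa\beta_i\big)\le\gamma p_i\qquad\text{for all }i.
\end{equation}
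Distances are measured by $\|z\|_V^2=\|x\|^2_{\tau^{-1}P^{-1}}+\|y\|^2_{\sigma^{-1}\pi^{-1}}$.

The substitution $x=(\tau P)^{1/2}x'$, $y=(\sigma\pi)^{1/2}y'$ turns Algorithm \ref{alg} into the same algorithm with $\tau=P^{-1}$ and $\sigma=\pi^{-1}$. It replaces $A$ by $(\sigma\pi)^{1/2}A(\tau P)^{1/2}$ and $\beta_i$ by $\tau_ip_i\beta_i$. In these \emph{normalized variables}, $\|\cdot\|_V$ is the Euclidean norm and \eqref{eq:step} reads
\begin{equation}\label{eq:stepn}
\bar a^2\|A_i\|^2+20\kappa\beta_i\le\gamma p_i^2.
\end{equation}

We begin with a one-iteration estimate that holds along each trajectory, for all comparison points at once. Write
\[
d_k=\bar x_{k+1}-x_k,\qquad e_k=\bar y_{k+1}-y_k,\qquad\Delta_k=z_{k+1}-z_k,\qquad\xi_k=\Delta_k-\E_k\Delta_k,
\]
and define
\begin{align*}
\Gamma_k(z)&=g(\bar x_{k+1})-g(x)+h^*(\bar y_{k+1})-h^*(y)+\ip{A\bar x_{k+1}}{y}-\ip{Ax}{\bar y_{k+1}},\\
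\Phi_k(z)&=S_k\big(f(v_k)-f(x)\big)+\sum_{t<k}a_t\Gamma_t(z).
\end{align*}

\begin{lemma}\label{lem:one}
Let Assumption \ref{as:1} hold and use normalized variables. There is a random variable $\zeta_k$, not depending on $z$, with $\E_k\zeta_k=0$, such that for all $z$
\[
\Phi_{k+1}(z)+\tfrac12\|z_{k+1}-z\|^2\le\Phi_k(z)+\tfrac12\|z_k-z\|^2-\ip{\xi_k}{z-z_0}+\zeta_k-\tilde V_k,
\]
where
\[
\tilde V_k=\frac12\|e_k\|_\pi^2+\frac12\sum_i\Big(p_i-\frac{a_k^2}{p_i}\Big(\|A_i\|^2+\frac{\beta_i}{S_{k+1}}\Big)\Big)\|d_k^i\|^2.
\]
\end{lemma}
All proofs are in Appendix \ref{app}. We have not tried to optimize the absolute constants.

\subsection{Ergodic rates}
\begin{theorem}\label{th:gap}
Let Assumption \ref{as:1} and \eqref{eq:step} hold. For every $z_0$ and $K\ge1$,
\[
\E\sup_z\Big\{G(z^\out;z)-\frac{24}{(1-\gamma)S_K}\|z-z_0\|_V^2\Big\}\le0.
\]
If $f$ is affine, the same bound holds for the output $\hat z$ of a single run.
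\end{theorem}

\begin{remark}
Take $f=0$, $a_k=1$, $p_i=1/n$ and scalar blocks. Then \eqref{eq:step} holds for some $\gamma<1$ exactly when $n\tau_i\sum_j\pi_j\sigma_jA_{ji}^2<1$ for all $i$. This is the step size rule of \cite[Theorem 1]{AFC20}. Let $\mathcal C$ satisfy
\begin{equation}\label{eq:C}
\mathcal C\subset\{z:\|x-x_0\|\le D_x,\ \|y-y_0\|\le D_y\},
\end{equation}
and choose $\tau_ip_i=sD_x^2$ and $\sigma_j\pi_j=sD_y^2$ with $1/s=\sqrt2\,nD_xD_y\max_i\|A_i\|$. Then $\gamma=1/2$ is admissible, and
\[
\E\,G_{\mathcal C}(\hat z)\le\frac{136\,nD_xD_y\max_i\|A_i\|}{K}.
\]
If $A$ has no zero row or column, the work \eqref{eq:cost} is $O(\nnz(A)(1+K/n))$. This is the bound asked for in \cite{ACW22}.
\end{remark}

We now choose the probabilities and the weights. Given $L_i\ge\|A_i\|$ and $D_x,D_y,\varepsilon>0$, let
\begin{equation}\label{eq:T}
T_i=1+\frac{L_iD_xD_y}{\varepsilon}+\sqrt{\frac{\beta_iD_x^2}{\varepsilon}}.
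\end{equation}

\begin{theorem}\label{th:work}
Let Assumption \ref{as:1} hold. Choose
\[
p_i=\frac{T_i}{\sum_lT_l},\quad K=\Big\lceil272\sum_lT_l\Big\rceil,\quad a_k=\frac{k+1}K,\quad\tau_i=\frac{192D_x^2}{K\varepsilon p_i},\quad\sigma_j=\frac{192D_y^2}{K\varepsilon\pi_j}.
\]
Then $z^\out$ is computed with expected work $O(\sum_ic_iT_i)$, and
\begin{equation}\label{eq:sg}
\E\sup_z\Big\{G(z^\out;z)-\frac\varepsilon2\Big(\frac{\|x-x_0\|^2}{D_x^2}+\frac{\|y-y_0\|^2}{D_y^2}\Big)\Big\}\le0.
\end{equation}
In particular, $\E\,G_{\mathcal C}(z^\out)\le\varepsilon$ for every $\mathcal C$ that satisfies \eqref{eq:C}.
\end{theorem}

\begin{remark}\label{rem:compare}
For scalar blocks, the sum $\sum_i\nnz(A_i)\|A_i\|$ is at most $\nnz(A)\max_i\|A_i\|\le\nnz(A)\|A\|$. By the Cauchy--Schwarz inequality it is also at most $\sqrt{m\nnz(A)}\,\|A\|_F$. For $A=0$, Theorem \ref{th:work} gives a proximal coordinate method with $O(n+D_x\sum_i\sqrt{\beta_i/\varepsilon})$ iterations, whatever the initial objective error.
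\end{remark}

\begin{remark}
The two special cases of \cite[Theorem 4]{AFC20} inherit this complexity. Let $x_\star$ be a solution, $D_x\ge\|x_0-x_\star\|$ and $y_0=0$. If $h$ is $D_y$-Lipschitz, then $\dom h^*$ lies in the ball of radius $D_y$, and the expected objective error is at most $\varepsilon$. If $h$ is the indicator of $\{b\}$ and $D_y\ge2\|y_\star\|$ for a dual solution $y_\star$, put $\varphi=f+g$. Taking $x=x_\star$ and $\|y\|\le D_y$ in \eqref{eq:sg} gives
\[
\E\big[\varphi(x^\out)-\varphi(x_\star)+D_y\|Ax^\out-b\|\big]\le\varepsilon.
\]
Since $\varphi(x)-\varphi(x_\star)\ge-\|y_\star\|\|Ax-b\|$, we get $\E|\varphi(x^\out)-\varphi(x_\star)|\le\varepsilon$ and $\E\|Ax^\out-b\|\le2\varepsilon/D_y$.
\end{remark}

\subsection{Linear convergence}
The bound \eqref{eq:sg} involves only distances, so it can be iterated. Let $z^{(0)}=z_0$, and let $z^{(r+1)}$ be the output of the method of Theorem \ref{th:work} started at $z^{(r)}$, with $D_x=D_y=1$ and $\varepsilon=1/(72\eta)$. Each stage has expected work
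\[
O\Big(\sum_ic_i\big(1+\eta L_i+\sqrt{\eta\beta_i}\big)\Big).
\]

\begin{theorem}\label{th:lin}
Let Assumption \ref{as:1} hold and $\mathcal Z_\star\ne\emptyset$. Let $D_0=\dist(z_0,\mathcal Z_\star)$. Suppose that $F$ is $\eta$-subregular on the closed ball $B$ of radius $R\in(0,\infty]$ around the solution nearest to $z_0$. Then there is an event $\Omega$ with $\PP(\Omega)\ge1-49D_0^2/R^2$ such that
\[
\E\big[\mathbf 1_\Omega\dist(z^{(r)},\mathcal Z_\star)^2\big]\le4^{-r}D_0^2\qquad\text{for all }r\ge0.
\]
\end{theorem}

Theorem 2 of \cite{AFC20} assumes that all the points $\bar z_k$ stay in the region of subregularity. This is guaranteed when that region contains $\dom g\times\dom h^*$. In that case $F$ is empty outside the region, so we may take $R=\infty$ and $\PP(\Omega)=1$. Theorem \ref{th:lin} also applies to unbounded domains, such as those of linear programs, by Section \ref{sec:ms}.

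The contraction factor in \cite{AFC20} requires at least of order $\eta^2\|A\|^2/\min_ip_i$ iterations to halve the distance. Ours requires $O(\sum_i(1+\eta L_i+\sqrt{\eta\beta_i}))$. On the other hand, our restart period uses an upper bound on $\eta$, which their method does not need.

\subsection{Lower bound}
A \emph{block-query algorithm} knows $g$, $h$ and the parameters in \eqref{eq:T}. It learns about $f$ and $A$ through adaptive queries
\[
(i,x,y)\ \longmapsto\ \big(\nabla_if(x),\,A_ix^i,\,A_i^\top y\big),
\]
and pays $c_i$ for a query to block $i$. It may be randomized, and all other computation is free. The method of Theorem \ref{th:work} is of this type, with two queries per iteration.

\begin{theorem}\label{th:lower}
Fix $n\ge1$, $c_i>0$, $L_i,\beta_i\ge0$ and $D_x,D_y,\varepsilon>0$. Consider the problems, with arbitrary block dimensions, that satisfy Assumption \ref{as:1} and $\|A_i\|\le L_i$, and in which $\dom g$ and $\dom h^*$ lie in the centered balls of radii $D_x$ and $D_y$. Suppose that a block-query algorithm returns a point with $\E\sup_zG(z^\out;z)\le\varepsilon$ on each of them. Then on one of them its expected cost is at least $\frac1{770}\sum_ic_iT_i$.
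\end{theorem}

The minimax complexity of this class is thus $\Theta(\sum_ic_iT_i)$, for all values of the parameters. The hard instances have blocks of large dimension, and some such restriction is necessary, since one query reveals a scalar column completely. We make no claim of optimality for the arithmetic complexity with scalar blocks.

\section{Related works}
\paragraph{Primal-dual coordinate methods.}
Our iteration is built on PURE-CD \cite{AFC20}, which descends from SPDHG \cite{CERS18} and TriPD-BC \cite{LFP19}. Extrapolation by $1/p_i$ appears in \cite{CERS18} and in the dense algorithm of \cite{ACW22}. With dense iteration costs, \cite{SWD21,ACW22} control the initial terms by a full first step and a warm-up phase, which costs a logarithmic factor. CLVR \cite{SLWD22} avoids this by returning an affine combination of the iterates, which is legitimate for a variable that enters linearly. Xiao and Liu \cite{XL26} sample primal and dual blocks separately, and prove an $O(1/K)$ expected gap bound and a linear rate with restarts. Isolating a martingale term in order to exchange expectation and supremum goes back to \cite{NJLS09}, and was used for SPDHG in \cite{AFC22}. To our knowledge, the output rule \eqref{eq:out} and the decoupling by two runs are new.

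Carmon, Jin, Sidford and Tian \cite{CJST20} sample individual entries of $A$ in matrix games. That access model is different from ours, and their bounds can be better when the entries have very uneven magnitudes.

\paragraph{Acceleration and restarts.}
The sequences $v_k,w_k$ are the usual ones of accelerated coordinate descent \cite{LS13,FR15,QR16}. The proximal bounds in \cite{FR15,QR16} contain the initial objective error. Sampling proportionally to $\sqrt{\beta_i}$ is due to \cite{AQRY16,NS17}. For a single block, the optimal combination of the smooth and bilinear rates is due to Chen, Lan and Ouyang \cite{CLO14}. Restarting a primal-dual method under an error bound is developed in \cite{AHLL23,Fer22}, and for stochastic methods in \cite{LY21,SLWD22,XL26}. Our proof of Theorem \ref{th:lin} follows the smoothed gap approach of \cite{Fer22}.

\paragraph{Lower bounds.}
Deterministic lower bounds for bilinear saddle point problems are given in \cite{OX21}. Li and Grigas \cite{LG26} prove matching block-coordinate bounds for strongly convex problems with affine constraints. Randomized matrix-vector lower bounds for linear systems are proved in \cite{DEM26,Sha26}, the latter also using random orthogonal matrices. Our single-block Lemmas \ref{lem:haar} and \ref{lem:hard} are in the same spirit. We prove them because the direct sum argument needs them in distributional form.

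\appendix
\section{Proofs}\label{app}
A run has finitely many possible outcomes, so all expectations within a run are finite.

\subsection{Proof for one iteration result}
\begin{proof}[Proof of Lemma \ref{lem:one}]
Write $a,d,e,w,\bar x,\bar y$ for $a_k,d_k,e_k,w_k,\bar x_{k+1},\bar y_{k+1}$. If $i$ is drawn, then $x^i$ moves by $d^i$, and $y^j$ moves by $e^j+\frac a{p_i}A_{ji}d^i$ for $j\in J(i)$. Hence
\begin{equation}\label{eq:mom}
\E_k\Delta_k=(Pd,\ \pi e+aAd),\qquad
\E_k\|\Delta_k\|^2=\|d\|_P^2+\|e\|_\pi^2+2a\ip{Ad}e+a^2\sum_i\frac{\|A_id^i\|^2}{p_i}.
\end{equation}
The optimality conditions of the two proximal steps give
\begin{align*}
a\big[g(\bar x)-g(x)+\ip{\nabla f(w)+A^\top\bar y}{\bar x-x}\big]&\le\ip{Pd}{x-\bar x},\\
a\big[h^*(\bar y)-h^*(y)-\ip{Ax_k}{\bar y-y}\big]&\le\ip{\pi e}{y-\bar y}.
\end{align*}
The bilinear terms on the left add up to $a[\ip{A\bar x}y-\ip{Ax}{\bar y}+\ip{Ad}{\bar y-y}]$. Adding the two inequalities and using \eqref{eq:mom}, we obtain
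\begin{align}
&a\Gamma_k(z)+a\ip{\nabla f(w)}{\bar x-x}\le\ip{Pd}{x-\bar x}+\ip{\pi e+aAd}{y-\bar y}\notag\\
&\qquad=\ip{\E_k\Delta_k}{z-z_k}-\|d\|_P^2-\|e\|_\pi^2-a\ip{Ad}e\notag\\
&\qquad=\ip{\E_k\Delta_k}{z-z_k}-\tfrac12\E_k\|\Delta_k\|^2-\tfrac12\|d\|_P^2-\tfrac12\|e\|_\pi^2+\frac{a^2}2\sum_i\frac{\|A_id^i\|^2}{p_i}.\label{eq:prox}
\end{align}

We turn to $f$. By \eqref{eq:smooth},
\[
S_{k+1}\E_kf(v_{k+1})\le S_{k+1}f(w)+a\ip{\nabla f(w)}d+\frac{a^2}{2S_{k+1}}\sum_i\frac{\beta_i}{p_i}\|d^i\|^2.
\]
Since $S_k(v_k-w)+a(x_k-w)=0$, convexity gives $S_{k+1}f(w)\le S_kf(v_k)+af(x)+a\ip{\nabla f(w)}{x_k-x}$. Therefore
\begin{equation}\label{eq:f}
S_{k+1}\E_kf(v_{k+1})-S_kf(v_k)-af(x)\le a\ip{\nabla f(w)}{\bar x-x}+\frac{a^2}{2S_{k+1}}\sum_i\frac{\beta_i}{p_i}\|d^i\|^2.
\end{equation}
Add \eqref{eq:prox} and \eqref{eq:f}, and use $\ip{\Delta_k}{z-z_k}-\frac12\|\Delta_k\|^2=\frac12\|z_k-z\|^2-\frac12\|z_{k+1}-z\|^2$. This gives the claim with
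\[
\zeta_k=S_{k+1}\big(f(v_{k+1})-\E_kf(v_{k+1})\big)+\ip{\xi_k}{z_k-z_0}+\tfrac12\big(\|\Delta_k\|^2-\E_k\|\Delta_k\|^2\big).\qedhere
\]
\end{proof}

\subsection{Proofs for ergodic rates}
Until the proof of Theorem \ref{th:work}, we use normalized variables and assume \eqref{eq:stepn}. Sums over $k$ run from $0$ to $K-1$. Put
\[
\mathcal E_x=\sum_k\E\|d_k\|_P^2,\qquad\mathcal E_y=\sum_k\E\|e_k\|_\pi^2,\qquad\mathcal E=\mathcal E_x+\mathcal E_y,\qquad\mathcal B=\kappa\sum_k\sum_i\frac{\beta_i}{p_i}\E\|d_k^i\|^2.
\]
By \eqref{eq:stepn}, we have $\tilde V_k\ge0$ and
\begin{equation}\label{eq:diss}
\sum_k\E\tilde V_k\ge\frac{1-\gamma}2\mathcal E+\frac{19}2\mathcal B.
\end{equation}
The inequality $\|e_k^j+\frac{a_k}{p_i}A_{ji}d_k^i\|^2\le2\|e_k^j\|^2+2\frac{a_k^2}{p_i^2}\|A_{ji}d_k^i\|^2$ and \eqref{eq:stepn} give the second of the two relations
\begin{equation}\label{eq:qv}
\sum_k\E\|x_{k+1}-x_k\|^2=\mathcal E_x,\qquad\sum_k\E\|y_{k+1}-y_k\|^2\le2\mathcal E.
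\end{equation}

The first lemma controls the sampling error
\[
\delta=(\delta_x,\delta_y)=S_K\hat z-\sum_ka_k\bar z_{k+1}.
\]
Although $\delta$ is a sum over many windows, its second moment is bounded by the quadratic variation of the trajectory.

\begin{lemma}\label{lem:strat}
Given $\mathcal F_K$, the blocks of $\delta$ are independent and centered. Moreover,
\[
\E\|\delta_x^i\|^2\le\frac{18\bar a^2}{p_i}\sum_k\E\|d_k^i\|^2,\qquad\E\|A\delta_x\|^2\le18\mathcal E_x,\qquad\E\|A^\top\delta_y\|^2\le24\mathcal E_x+30\mathcal E_y.
\]
\end{lemma}
\begin{proof}
The first statement follows from the construction. Fix a block $\alpha$ and let $q=q_\alpha$. Each window $W$ satisfies $|W|\le2/q$ and $|W|-1\le1/q$. Let $t_0=t_0(W)$ be its first element. The draws in different windows are independent, and a variance is at most the second moment about any point. Hence
\begin{equation}\label{eq:var}
\E\big[\|\delta^\alpha\|^2\mid\mathcal F_K\big]\le\sum_Wa(W)\sum_{t\in W}a_t\|\bar z_{t+1}^\alpha-z_{t_0}^\alpha\|^2\le\frac{2\bar a^2}q\sum_W\sum_{t\in W}\|\bar z_{t+1}^\alpha-z_{t_0}^\alpha\|^2.
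\end{equation}
The increment $\Delta_k^\alpha$ vanishes outside an event of conditional probability $q$. By Cauchy--Schwarz, $\|\E_k\Delta_k^\alpha\|^2\le q\,\E_k\|\Delta_k^\alpha\|^2$. For $t\in W$, write
\[
z_t^\alpha-z_{t_0}^\alpha=\sum_{k=t_0}^{t-1}\xi_k^\alpha+\sum_{k=t_0}^{t-1}\E_k\Delta_k^\alpha.
\]
Each of the two sums has second moment at most $\sum_{k\in W}\E\|\Delta_k^\alpha\|^2$. For the first, this is orthogonality of martingale increments. For the second, use Cauchy--Schwarz and $(t-t_0)q\le1$. Summing over the at most $1/q$ times $t\ne t_0$ gives
\[
\sum_{t\in W}\E\|z_t^\alpha-z_{t_0}^\alpha\|^2\le\frac4q\sum_{k\in W}\E\|\Delta_k^\alpha\|^2.
\]
Apply $\|u+u'\|^2\le3\|u\|^2+\frac32\|u'\|^2$ in \eqref{eq:var}, with $u=\bar z_{t+1}^\alpha-z_t^\alpha$ and $u'=z_t^\alpha-z_{t_0}^\alpha$. We get
\begin{equation}\label{eq:block}
\E\|\delta^\alpha\|^2\le\frac{6\bar a^2}{q^2}\sum_k\E\Big[q\|\bar z_{k+1}^\alpha-z_k^\alpha\|^2+2\|\Delta_k^\alpha\|^2\Big].
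\end{equation}

For the primal block $i$ we have $\E\|\Delta_k^\alpha\|^2=p_i\E\|d_k^i\|^2$, which proves the first bound. By conditional independence and \eqref{eq:stepn},
\[
\E\|A\delta_x\|^2=\sum_i\E\|A_i\delta_x^i\|^2\le18\mathcal E_x.
\]
For the dual block $j$, the rule \eqref{eq:stepn} also controls the row norm:
\[
\bar a^2\|A_{j:}\|^2\le\sum_{i\in I(j)}\bar a^2\|A_i\|^2\le\sum_{i\in I(j)}p_i^2\le\pi_j^2.
\]
Conditional independence, \eqref{eq:block} and \eqref{eq:qv} now give
\[
\E\|A^\top\delta_y\|^2\le\sum_j\|A_{j:}\|^2\,\E\|\delta_y^j\|^2\le6(\mathcal E_y+4\mathcal E).\qedhere
\]
\end{proof}

Lemma \ref{lem:one} controls $f(v_K)$, while we need $f$ at the output. The next lemma shows that the difference $\hat x-v_K$ is harmless when it is added to a point that does not depend on it.

\begin{lemma}\label{lem:dec}
For every fixed $u\in\mathcal X$, we have $S_K\,\E f(u+\hat x-v_K)\le S_Kf(u)+\frac{19}2\mathcal B$. Consequently,
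\[
S_K\,\E f(x^\out)\le S_K\,\E f(v_K)+\tfrac{19}2\mathcal B.
\]
\end{lemma}
\begin{proof}
The updates give $S_Kv_K=\sum_ka_k(x_k+P^{-1}(x_{k+1}-x_k))$. Thus $u+\hat x-v_K=u_K+\delta_x/S_K$, where
\[
u_0=u,\qquad u_{k+1}=u_k+\frac{a_k}{S_K}\big(d_k-P^{-1}(x_{k+1}-x_k)\big).
\]
The point $u'=u_k+a_kd_k/S_K$ is $\mathcal F_k$-measurable, and $u_{k+1}$ differs from it in one block. By \eqref{eq:smooth} and then convexity,
\begin{align*}
\E_kf(u_{k+1})&\le f(u')+\ip{\nabla f(u')}{u_k-u'}+\frac{a_k^2}{2S_K^2}\sum_i\frac{\beta_i}{p_i}\|d_k^i\|^2\\
&\le f(u_k)+\frac{a_k^2}{2S_K^2}\sum_i\frac{\beta_i}{p_i}\|d_k^i\|^2.
\end{align*}
Since $\bar a^2/S_K\le\kappa$, summing gives $\E f(u_K)\le f(u)+\mathcal B/(2S_K)$.

Next, condition on $\mathcal F_K$ and add the blocks of $\delta_x/S_K$ to $u_K$ one at a time. They are independent and centered, so the linear terms in \eqref{eq:smooth} have mean zero. By Lemma \ref{lem:strat},
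\[
\E f(u_K+\delta_x/S_K)\le\E f(u_K)+\sum_i\frac{\beta_i\,\E\|\delta_x^i\|^2}{2S_K^2}\le\E f(u_K)+\frac{9\mathcal B}{S_K}.
\]
This proves the first claim. For the second, let primes refer to the second run, and exchange the errors of the two runs:
\[
x^\out=\tfrac12\big(v_K'+\hat x-v_K\big)+\tfrac12\big(v_K+\hat x'-v_K'\big).
\]
Use convexity of $f$, and apply the first claim to each bracket, conditionally on the run that supplies its first term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gap}]
By the definitions of $G$, $\Phi_K$ and $\delta$,
\[
S_K\big(G(\hat z;z)-f(\hat x)\big)=\Phi_K(z)-S_Kf(v_K)+\psi+\ip{A\delta_x}y-\ip{A^\top\delta_y}x,
\]
where
\[
\psi=S_K\big(g(\hat x)+h^*(\hat y)\big)-\sum_ka_k\big(g(\bar x_{k+1})+h^*(\bar y_{k+1})\big).
\]
Separability and Jensen's inequality, applied to each block in \eqref{eq:out}, show that $\E\psi\le0$. Let
\[
\Xi=(-A^\top\delta_y,\,A\delta_x)-\sum_k\xi_k.
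\]
The two terms are orthogonal in $L^2$, because $\E[\delta\mid\mathcal F_K]=0$. Lemma \ref{lem:strat} and \eqref{eq:qv} give
\begin{equation}\label{eq:Xi}
\E\|\Xi\|^2\le(42\mathcal E_x+30\mathcal E_y)+(3\mathcal E_x+2\mathcal E_y)\le45\mathcal E.
\end{equation}
Sum Lemma \ref{lem:one} over $k$, note that $\Phi_0=0$, and use
\[
\ip\Xi{z-z_0}\le\frac{1-\gamma}{90}\|\Xi\|^2+\frac{45}{2(1-\gamma)}\|z-z_0\|^2.
\]
We find that, for all $z$ simultaneously,
\begin{equation}\label{eq:path}
S_K\big(G(\hat z;z)-f(\hat x)\big)\le\frac{24}{1-\gamma}\|z-z_0\|^2+\Theta,
\end{equation}
where
\[
\Theta=-S_Kf(v_K)+\psi+\ip{A\delta_x}{y_0}-\ip{A^\top\delta_y}{x_0}+\sum_k(\zeta_k-\tilde V_k)+\frac{1-\gamma}{90}\|\Xi\|^2
\]
does not depend on $z$. By \eqref{eq:diss} and \eqref{eq:Xi}, $\E\Theta\le-S_K\E f(v_K)-\frac{19}2\mathcal B$.

The left side of \eqref{eq:path} is convex in $\hat z$. Averaging over the two runs gives
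\[
\sup_z\Big\{S_KG(z^\out;z)-\frac{24}{1-\gamma}\|z-z_0\|^2\Big\}\le S_Kf(x^\out)+\tfrac12(\Theta+\Theta').
\]
By Lemma \ref{lem:dec}, the right side has nonpositive expectation. If $f$ is affine, then $\E f(\hat x)=\E f(v_K)$ because $\E\hat x=\E v_K$, and \eqref{eq:path} suffices by itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:work}]
We return to the original variables. The weights give $\bar a=1$, $\kappa\le2/K$ and $S_K\ge K/2$. Also $272T_i\le Kp_i\le273T_i$. The left side of \eqref{eq:step}, multiplied by $p_i$, is at most
\[
\frac1{K^2}\Big(192^2\,\frac{L_i^2D_x^2D_y^2}{\varepsilon^2}+40\cdot192\,\frac{\beta_iD_x^2}\varepsilon\Big)\le\frac{192^2T_i^2}{K^2}\le\frac{p_i^2}2.
\]
Thus Theorem \ref{th:gap} applies with $\gamma=1/2$. It gives \eqref{eq:sg}, since
\[
\frac{48}{S_K}\|z-z_0\|_V^2\le\frac{96}K\cdot\frac{K\varepsilon}{192}\Big(\frac{\|x-x_0\|^2}{D_x^2}+\frac{\|y-y_0\|^2}{D_y^2}\Big).
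\]
The work bound follows from \eqref{eq:cost}.
\end{proof}

\subsection{Proof for linear convergence}
\begin{proof}[Proof of Theorem \ref{th:lin}]
Consider one stage, started at an arbitrary point that we call $z_0$. Let $z_\star$ be the solution nearest to it, and $D=\|z_0-z_\star\|$. Since $D_x=D_y$, the norm $\|\cdot\|_V$ is a multiple of the Euclidean norm.

\emph{Step 1: stability.} Convexity gives $f(v_k)-f(x_\star)\ge\ip{\nabla f(x_\star)}{v_k-x_\star}$, and we have $S_k\E v_k=\sum_{t<k}a_t\E\bar x_{t+1}$. Hence
\[
\E\Phi_k(z_\star)\ge\sum_{t<k}a_t\,\E\big[\Gamma_t(z_\star)+\ip{\nabla f(x_\star)}{\bar x_{t+1}-x_\star}\big]\ge0,
\]
where the last inequality uses $0\in F(z_\star)$. Lemma \ref{lem:one} and \eqref{eq:diss}, with $\gamma=1/2$, now yield
\[
\E\|z_k-z_\star\|_V^2\le\|z_0-z_\star\|_V^2,\qquad\mathcal E\le2\|z_0-z_\star\|_V^2.
\]
Since $a_k/S_K\le2/K$ and $Kq_\alpha\ge272$ for every block $\alpha$,
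\[
\sum_k\frac{a_k}{S_K}\E\|\bar z_{k+1}-z_k\|_V^2\le\frac{2\mathcal E}{272}\le\|z_0-z_\star\|_V^2.
\]
Jensen's inequality in \eqref{eq:out} and Minkowski's inequality give
\[
\E\|\hat z-z_\star\|^2\le\sum_k\frac{a_k}{S_K}\E\|\bar z_{k+1}-z_\star\|^2\le4D^2.
\]
The same bound holds for $z^\out$ by convexity. In particular, $\E\|z^\out-z_0\|^2\le9D^2$.

\emph{Step 2: contraction.} Let $u=(I+\eta F)^{-1}z^\out$, so that $(z^\out-u)/\eta\in F(u)$. The subgradient inequalities at $u$ give $G(z^\out;u)\ge\|z^\out-u\|^2/\eta$. The resolvent is nonexpansive and fixes every solution, so $\E\|u-z_\star\|^2\le4D^2$ and $\E\|u-z_0\|^2\le9D^2$. Since the supremum in \eqref{eq:sg} is inside the expectation, we may take $z=u$ there:
\[
\E\|z^\out-u\|^2\le\frac{\eta\varepsilon}2\cdot9D^2=\frac{D^2}{16}.
\]
The center of $B$ is a solution, so $z^\out\in B$ implies $u\in B$. In that case subregularity gives $\dist(u,\mathcal Z_\star)\le\|z^\out-u\|$, and so $\dist(z^\out,\mathcal Z_\star)\le2\|z^\out-u\|$. Therefore
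\[
\E\big[\mathbf 1_{\{z^\out\in B\}}\dist(z^\out,\mathcal Z_\star)^2\big]\le D^2/4.
\]

\emph{Step 3: iteration.} Let $\Omega_r$ be the event that $z^{(1)},\dots,z^{(r)}\in B$, with $\Omega_0$ the sure event, and let $\Omega=\bigcap_r\Omega_r$. Step 2 and induction give $\E[\mathbf 1_{\Omega_r}\dist(z^{(r)},\mathcal Z_\star)^2]\le4^{-r}D_0^2$, which implies the stated bound. By Step 1, the random variable
\[
\Lambda=D_0+\sum_{r\ge0}\mathbf 1_{\Omega_r}\|z^{(r+1)}-z^{(r)}\|
\]
has $L^2$ norm at most $D_0+\sum_{r\ge0}3\cdot2^{-r}D_0=7D_0$. Outside $\Omega$, the triangle inequality up to the first exit from $B$ shows that $\Lambda>R$. Markov's inequality completes the proof.
\end{proof}

\subsection{Proof for the lower bound}
Let $Q$ be Haar distributed on the orthogonal group of $\mathbb R^N$. Fix a unit vector $\chi_0$ and an integer $\ell\ge1$, and put $\chi_k=Q^k\chi_0$ for $k\in\mathbb Z$. We consider randomized algorithms that compute fewer than $\ell$ products with $Q$ or $Q^\top$ and return a vector $u$ with $\|u\|\le1$. We write $o(1)$ for a quantity that tends to zero in probability as $N\to\infty$, uniformly over such algorithms.

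\begin{lemma}\label{lem:haar}
We have $\ip{\chi_k}{\chi_{k'}}=o(1)$ for fixed $k\ne k'$, and $\ip u{\chi_\ell}=o(1)$.
\end{lemma}
\begin{proof}
Condition on the internal randomness of the algorithm. After $r$ products, $Q$ is known on a subspace $V_r$, with image $W_r=QV_r$. We may assume that there are exactly $\ell-1$ products, and that each is either $Qq$ for a unit vector $q\perp V_r$ or $Q^\top q$ for a unit vector $q\perp W_r$. By invariance of the Haar measure and induction on $r$, given the history, $Q$ restricts to a uniformly random isometry from $V_r^\perp$ to $W_r^\perp$. Let $E_r=\mathrm{span}(\chi_0,V_r,W_r)$, which has dimension at most $2r+1$. We use two consequences.
\begin{itemize}
\item[(a)] The next answer is uniform on the unit sphere of $W_r^\perp$ or $V_r^\perp$. Its projection on a subspace of bounded dimension that is determined by the history is therefore $o(1)$.
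\item[(b)] If an orthogonal map $O$ fixes $E_r$ pointwise, then $Q\mapsto OQO^\top$ preserves the conditional law of $Q$ and sends $\chi_k$ to $O\chi_k$. Hence $\ip q{\chi_k}=o(1)$ for every $q\perp E_r$ that is determined by the history and has $\|q\|\le1$.
\end{itemize}

Since $\ip{\chi_k}{\chi_{k'}}=\ip{\chi_0}{\chi_{k-k'}}$, the first claim reduces to $\ip{\chi_0}{\chi_k}=o(1)$ for $k\ge1$. Assume it for smaller positive indices, and consider the algorithm that computes $\chi_1,\dots,\chi_{k-1}$ in turn. The vectors $\chi_0,\dots,\chi_{k-1}$ are asymptotically orthonormal. So $\chi_{k-1}=q+o(1)$ for a known unit vector $q$ orthogonal to $V_{k-1}=\mathrm{span}(\chi_0,\dots,\chi_{k-2})$. Then $\chi_k=Qq+o(1)$, and (a) gives the claim.

For an arbitrary algorithm, we show by induction on $r$ that the projection of $\chi_k$ on $E_r$ is $o(1)$ for each fixed $k$ with $|k|>r$. The case $r=0$ is the first claim. Let $q$ be the next query, $q'=Q^{\pm1}q$ its answer, and $E'=\mathrm{span}(E_r,q)$. By the induction hypothesis and (b), the projection of $\chi_k$ on $E'$ is $o(1)$ for $|k|>r$. By (a), $E_{r+1}=\mathrm{span}(E',q')$ is obtained from $E'$ by adding an orthogonal unit vector equal to $q'+o(1)$. For $|k|>r+1$ we have $\ip{q'}{\chi_k}=\ip q{\chi_{k\mp1}}=o(1)$, which completes the induction.

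Finally, split $u$ into its components in $E_{\ell-1}$ and $E_{\ell-1}^\perp$, and apply the last statement and (b).
\end{proof}

Define $H=\frac12(I-Q)$, so that $\|H\|\le1$, and let
\[
\nu=\frac1{8\sqrt2\,\ell},\qquad\phi(u)=\frac{\ip{\chi_0}u}{2\sqrt\ell},\qquad\Psi_1(u)=\|Hu\|-\phi(u),\qquad\Psi_2(u)=\tfrac12\|Hu\|^2-2\nu\phi(u).
\]

\begin{lemma}\label{lem:hard}
If $N$ is large enough in terms of $\ell$, then for every such algorithm, with probability at least $3/4$,
\[
\Psi_1(u)-\min_{\|u'\|\le1}\Psi_1(u')\ge\frac1{12\ell}\qquad\text{and}\qquad\Psi_2(u)-\min_{\|u'\|\le1}\Psi_2(u')\ge\frac1{(12\ell)^2}.
\]
\end{lemma}
\begin{proof}
Telescoping gives $\ip{\chi_0-\chi_\ell}u=-2\ip{\chi_1+\dots+\chi_\ell}{Hu}$. By Lemma \ref{lem:haar}, $\phi(u)\le\|Hu\|+o(1)$. Hence $\Psi_1(u)\ge-o(1)$ and $\Psi_2(u)\ge-2\nu^2-o(1)$.

Let $M=8\ell$ and $u^\circ=M^{-1/2}\sum_{|k|<M}(1-|k|/M)\chi_k$. The vector $(I-Q)u^\circ$ is a combination of $2M$ of the $\chi_k$, with coefficients $\pm M^{-3/2}$. By asymptotic orthonormality,
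\[
\|u^\circ\|^2=\frac{2M^2+1}{3M^2}+o(1),\qquad\|Hu^\circ\|=\nu+o(1),\qquad\phi(u^\circ)=2\nu+o(1).
\]
So $u^\circ$ lies in the unit ball with probability tending to one, $\Psi_1(u^\circ)=-\nu+o(1)$ and $\Psi_2(u^\circ)=-\frac72\nu^2+o(1)$. The result follows since $\nu>1/(12\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $\mathcal W=\sum_ic_iT_i$ and $\omega_i=c_iT_i/\mathcal W$. Put
\[
\lambda_i=L_iD_xD_y/\varepsilon,\qquad\mu_i=\sqrt{\beta_iD_x^2/\varepsilon},\qquad r_i=\max\big\{1,\lfloor\max(\lambda_i,\mu_i)/96\rfloor\big\}.
\]
Then $T_i\le385r_i$. We build a random instance with $m=n$, block diagonal $A$ and $f(x)=\sum_if_i(x^i)$, whose blocks are independent and of large dimension. Let $g_i$ be the indicator of the centered ball of radius $\sqrt{\omega_i}D_x$, and let $h_i=\sqrt{\omega_i}D_y\|\cdot\|$. Since $\sum_i\omega_i=1$, the domain conditions hold. Write $u=x^i/(\sqrt{\omega_i}D_x)$, and choose block $i$ by the first case below that applies.
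\begin{itemize}
\item If $\max(\lambda_i,\mu_i)<96$, take $A_{ii}=0$ and $f_i=5\omega_i\varepsilon\ip\vartheta u$, with $\vartheta$ uniform on the unit sphere.
\item If $\lambda_i\ge\mu_i$, take $\ell=2r_i$, $A_{ii}=L_iH$ and $f_i=-\omega_i\varepsilon\lambda_i\phi(u)$. The objective of the block is $\omega_i\varepsilon\lambda_i\Psi_1(u)$.
\item If $\mu_i>\lambda_i$, take $\ell=2r_i$, $A_{ii}=0$ and $f_i=\omega_i\varepsilon\mu_i^2\Psi_2(u)$. Its Hessian in $x^i$ is $\beta_iH^\top H$.
\end{itemize}
Every realization belongs to the class in the theorem.

Let $\mathrm{err}_i\ge0$ be the objective error of the output in block $i$, and let $n_i$ be the number of queries to that block. We claim that
\begin{equation}\label{eq:dich}
\PP(n_i\ge r_i)+\PP(\mathrm{err}_i\ge4\omega_i\varepsilon)\ge\tfrac34.
\end{equation}
Regard the other blocks as internal randomness. Stop the algorithm, with output $0$, just before its $r_i$-th query to block $i$. It suffices to show that this stopped algorithm has error at least $4\omega_i\varepsilon$ in block $i$ with probability at least $3/4$.

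In the first case, it makes no query to block $i$. Its output is independent of $\vartheta$, so its error is $5\omega_i\varepsilon(1+o(1))$. In the other two cases, a query can be answered with one product with $Q$ and one with $Q^\top$, since $H^\top H=\frac14(2I-Q-Q^\top)$. The stopped algorithm thus uses fewer than $\ell$ products. As $12\ell\le\max(\lambda_i,\mu_i)/4$, Lemma \ref{lem:hard} gives the required error. This proves \eqref{eq:dich}.

The gap is at least the primal objective error, so $\sum_i\E\,\mathrm{err}_i\le\varepsilon$. By Markov's inequality, $\sum_i\omega_i\PP(\mathrm{err}_i\ge4\omega_i\varepsilon)\le1/4$. Together with \eqref{eq:dich}, this yields
\[
\E\sum_ic_in_i\ge\sum_ic_ir_i\,\PP(n_i\ge r_i)\ge\frac{\mathcal W}{385}\sum_i\omega_i\,\PP(n_i\ge r_i)\ge\frac{\mathcal W}{770}.
\]
The expected cost is therefore at least $\mathcal W/770$ for some realization of the instance.
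\end{proof}

\end{document}
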